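\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathfrak c}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{On bounded subsets and products of paratopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

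\begin{abstract}
We prove that the product of any family of bounded subsets of arbitrary paratopological groups is bounded. This extends the theorem of Banakh and Ravsky on products of feebly compact paratopological groups and solves two problems of Arhangel'skii and Tkachenko. No separation axioms, commutativity or cardinal restrictions are needed. We show that products of $C$-compact subsets are $C$-compact, and that Glicksberg's formula for Stone--\v Cech closures holds for products of bounded subsets. We also prove that the preimage of a bounded subset of a coset space $G/H$ is bounded in $G$ whenever the subgroup $H$, normal or not, is bounded in $G$. Finally, we construct in ZFC a Hausdorff Abelian paratopological group which is $2$-pseudocompact and countably pracompact, while its square has neither property. This answers questions of Banakh and Ravsky and of Tkachenko.
\end{abstract}

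\maketitle

\section*{Introduction}
Banakh and Ravsky \cite[Theorems 4.1 and 4.8]{BR} proved that feeble compactness of paratopological groups is preserved by Tychonoff products and by extensions. Their proofs pass to the semiregularization of a feebly compact paratopological group, which turns out to be a topological group. This reduction is not available for bounded (that is, relatively feebly compact) \emph{subsets} of a paratopological group, and their productivity was known only in special classes of groups.

Here we settle the general case. Section~\ref{s:limit} contains a limit theorem for bounded sets, whose proof never uses the inversion. In Section~\ref{s:pres} we deduce that \emph{every product of bounded subsets of paratopological groups is bounded} (Theorem~\ref{t:prod}), describe continuous functions on such products (Theorem~\ref{t:Glick}), and prove the corresponding result for extensions (Theorem~\ref{t:ext}). Both theorems of Banakh and Ravsky are special cases, and are not used in the proofs. In Section~\ref{s:ex} we show that, in contrast, neither $2$-pseudocompactness nor countable pracompactness is preserved by products or extensions. Earlier work is discussed where the corresponding results are stated.

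\section{Preliminaries}
No separation axioms are assumed unless they are mentioned. All neighborhoods are open and all filters are proper.

\subsection{Paratopological groups and monoids with open shifts}
A \emph{topological monoid} is a monoid $G$ with a topology $\tau$ making the multiplication jointly continuous. It has \emph{open shifts} if all maps $x\mapsto ax$ and $x\mapsto xa$ are open. A \emph{paratopological group} is a topological monoid which is a group; its shifts are homeomorphisms. We write $\tau_e$ for the family of neighborhoods of the identity $e$. If $G$ has open shifts, then both $\{xV:V\in\tau_e\}$ and $\{Vx:V\in\tau_e\}$ are bases at $x$. A sequence $(V_k)_{k\in\w}$ in $\tau_e$ is \emph{normal} if $V_{k+1}V_{k+1}\subseteq V_k$ for all $k$.

The next lemma is due to Banakh and Ravsky \cite{BRreg}. We recall the argument.

\begin{lemma}\label{l:Ury}
Let $G$ be a topological monoid with open shifts, $A\subseteq G$ and $V\in\tau_e$. There is a continuous function $f:G\to[0,1]$ equal to $0$ on $A$ and to $1$ outside $\ol{AV}$.
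\end{lemma}
\begin{proof}
Take a normal sequence with $V_0=V$. For a dyadic number $r=2^{-k_1}+\dots+2^{-k_s}$, where $1\le k_1<\dots<k_s$, put $V(r)=V_{k_1}\cdots V_{k_s}\subseteq V$ and $F_r=\ol{AV(r)}$. If $r<r'$, then $V(r)V_k\subseteq V(r')$ for large $k$. The open set $F_rV_k$ then lies between $F_r$ and $F_{r'}$. So the function $f(x)=\inf(\{1\}\cup\{r:x\in F_r\})$ is continuous, and it has the required values.
\end{proof}

\subsection{Limits of families of sets}
Let $(A_i)_{i\in I}$ be subsets of a space $X$ and $\F$ be a filter on $I$. By $\Lim_\F A_i$ we denote the set of all $y\in X$ such that $\{i\in I:O\cap A_i\ne\emptyset\}\in\F$ for every neighborhood $O$ of $y$. This set is closed. For an infinite set $M\subseteq\w$, let $\F_M$ be the filter of subsets of $\w$ containing all but finitely many elements of $M$. A point $y$ is a \emph{cluster point} of a sequence $(A_n)_{n\in\w}$ if each neighborhood of $y$ meets $A_n$ for infinitely many $n$. Equivalently, $y\in\Lim_pA_n$ for some free ultrafilter $p$ on $\w$.

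\subsection{Bounded sets and compact-like properties}
A subset $B$ of a space $X$ is called
\begin{itemize}
\item \emph{bounded} in $X$ if each sequence of open sets meeting $B$ has a cluster point in $X$ (equivalently, only finitely many members of any locally finite family of open sets meet $B$);
\item \emph{$r$-pseudocompact} in $X$ if each such sequence has a cluster point in $B$;
\item \emph{$C$-compact} in $X$ if $f(B)$ is compact for every continuous $f:X\to\IR$.
\end{itemize}
Bounded sets are also known as \emph{feebly bounded}. Continuous maps send bounded sets to bounded sets, so continuous real-valued functions are bounded on them. A space is \emph{feebly compact} if it is bounded in itself. It is \emph{countably pracompact} if it has a dense subset all of whose infinite subsets have accumulation points in the space. A paratopological group is \emph{$2$-pseudocompact} if $\bigcap_{n}\ol{U_n^{-1}}\neq\emptyset$ whenever $U_0\supseteq U_1\supseteq\cdots$ are nonempty open sets.

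\begin{lemma}\label{l:fb}
Let $G$ be a topological monoid with open shifts. If every continuous function $G\to\IR$ is bounded on a set $B\subseteq G$, then $B$ is bounded in $G$.
\end{lemma}
\begin{proof}
Suppose that a sequence $(U_n)$ of open sets has no cluster point, and $x_n\in U_n\cap B$. Lemma~\ref{l:Ury} gives continuous functions $g_n:G\to[0,1]$ such that $g_n(x_n)=1$ and $g_n=0$ outside $\ol{U_n}$. The locally finite sum $\sum_n ng_n$ is continuous and unbounded on $B$.
\end{proof}

\section{A limit theorem for bounded sets}\label{s:limit}
In this section $G$ is a topological monoid with open shifts and $B$ is a bounded subset of $G$. Let $(x_i)_{i\in I}$ be points of $G$, let $\F$ be a filter on $I$, and let $\V\subseteq\tau_e$. We call $y\in G$ a \emph{$(\V,\F)$-limit} of $(x_i)$ if
$$\{i\in I: O\cap x_iV\ne\emptyset\text{ for all }V\in\V\}\in\F$$
for every neighborhood $O$ of $y$. Note that one member of $\F$ has to serve all $V\in\V$ at once. We shall show that such limits exist when $\V$ is countable and the points $x_i$ lie in $B$.

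\begin{lemma}\label{l:bad}
For each $V\in\tau_e$ and each sequence $(x_n)_{n\in\w}$ in $B$ there is $n$ such that $x_n\in\ol{\bigcup_{m>n}x_mV}$.
\end{lemma}
\begin{proof}
Otherwise, for every $n$ the open set $O_n=G\setminus\ol{\bigcup_{m>n}x_mV}$ contains $x_n$. Take $W\in\tau_e$ with $WW\subseteq V$. The open sets $O_n\cap x_nW$ meet $B$, so they have a cluster point $y$. In particular, $yw\in O_n$ for some $n\in\w$ and $w\in W$. The set $\{z\in G:zw\in O_n\}$ is a neighborhood of $y$, so it contains a point $z\in x_mW$ for some $m>n$. Then $zw\in O_n\cap x_mV$, which is impossible.
\end{proof}

\begin{lemma}\label{l:Cauchy}
Let $(x_i)_{i\in I}$ be points of $B$ and $V\in\tau_e$.
\begin{enumerate}
\item Every ultrafilter $\F$ on $I$ contains the sets $\{i:x_i\in\Lim_\F x_jV\}$ and $\{i:x_i\in\Lim_\F Vx_j\}$.
\item If $I=\w$, then every infinite set $M\subseteq\w$ has an infinite subset $N$ such that $\Lim_{\F_N}x_jV$ meets $B$.
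\end{enumerate}
\end{lemma}
\begin{proof}
1. Suppose that $J=\{i:x_i\notin\Lim_\F x_jV\}\in\F$. As $\F$ is an ultrafilter, for each $i\in J$ there is $J_i\in\F$ with $x_i\notin\ol{\bigcup_{j\in J_i}x_jV}$. Choose recursively $i_n\in J\cap\bigcap_{m<n}J_{i_m}$. The sequence $(x_{i_n})$ contradicts Lemma~\ref{l:bad}. So the first set belongs to $\F$. The same conclusion for the opposite monoid shows that the second set does too.

\smallskip
2. Suppose that there is no such $N$, and put $M_0=M$. Given an infinite set $M_n\subseteq M$, let $i_n=\min M_n$. Since $x_{i_n}\notin\Lim_{\F_{M_n}}x_jV$, some neighborhood of $x_{i_n}$ misses $x_jV$ for all $j$ in an infinite set $M_{n+1}\subseteq M_n$. Again $(x_{i_n})$ contradicts Lemma~\ref{l:bad}.
\end{proof}

The next lemma is the central step. It combines a left and a right shift of the same point, and so needs no invariance of neighborhoods under conjugation.

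\begin{lemma}\label{l:swap}
Let $(x_i)_{i\in I}$ be points of $B$, let $\F$ be a filter on $I$, and let $(V_k)$ be a normal sequence. Then every point $y\in\bigcap_{k\in\w}\Lim_\F x_iV_k$ is a $(\{V_k\}_{k\in\w},\F)$-limit of $(x_i)$.
\end{lemma}
\begin{proof}
The hypothesis persists when $\F$ is enlarged, and $\F$ is the intersection of the ultrafilters containing it. So we may assume that $\F$ is an ultrafilter. Given a neighborhood $O$ of $y$, choose $W\in\tau_e$ with $WWy\subseteq O$. By Lemma~\ref{l:Cauchy}(1), the set $J=\{i:x_i\in\Lim_\F Wx_j\}$ belongs to $\F$.

Fix any $i\in J$ and $k\in\w$. Since $x_iV_{k+1}$ is a neighborhood of $x_i$ and $Wy$ is a neighborhood of $y$, the sets
$$\{j:x_iV_{k+1}\cap Wx_j\ne\emptyset\}\quad\text{and}\quad\{j:Wy\cap x_jV_{k+1}\ne\emptyset\}$$
belong to $\F$. Take $j$ in their intersection. There are $v,v'\in V_{k+1}$ and $w,w'\in W$ with $x_iv=wx_j$ and $x_jv'=w'y$. Then
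$$x_ivv'=wx_jv'=ww'y\in x_iV_k\cap O.$$
As $J$ does not depend on $k$, we are done.
\end{proof}

\begin{theorem}\label{t:limit}
Let $B$ be a bounded subset of a topological monoid $G$ with open shifts, let $(x_i)_{i\in I}$ be points of $B$, and let $\V\subseteq\tau_e$ be countable.
\begin{enumerate}
\item For every ultrafilter $\F$ on $I$ the family $(x_i)$ has a $(\V,\F)$-limit in $G$.
\item If $I=\w$, then $(x_i)$ has a $(\V,\F_M)$-limit in $G$ for some infinite $M\subseteq\w$.
\end{enumerate}
If $B$ is $C$-compact in $G$, then these limits can be found in $B$.
\end{theorem}
\begin{proof}
Choose a normal sequence $(V_k)$ such that each member of $\V$ contains some $V_k$. In case (1), every set $L_k=\Lim_\F x_iV_k$ meets $B$ by Lemma~\ref{l:Cauchy}(1). In case (2), Lemma~\ref{l:Cauchy}(2) gives infinite sets $M_0\supseteq M_1\supseteq\cdots$ such that $\Lim_{\F_{M_k}}x_iV_k$ meets $B$. Take an infinite set $M$ with all differences $M\setminus M_k$ finite, and put $\F=\F_M$. Again every set $L_k=\Lim_\F x_iV_k$ meets $B$. By Lemma~\ref{l:swap}, in both cases it suffices to find a point of $\bigcap_kL_k$.

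We claim that
\begin{equation}\label{e:L}
L_{k+1}\subseteq L_{k+1}V_{k+1}\subseteq L_k.
\end{equation}
Indeed, let $y\in L_{k+1}$, $v\in V_{k+1}$, and let $O$ be a neighborhood of $yv$. Then $\{z:zv\in O\}$ is a neighborhood of $y$, and whenever it meets $x_iV_{k+1}$, the set $O$ meets $x_iV_{k+1}v\subseteq x_iV_k$. Thus $yv\in L_k$.

By \eqref{e:L}, the open sets $L_{k+1}V_{k+1}$ meet $B$, so they have a cluster point. It belongs to every $L_k$, because these sets are closed and decrease.

Now let $B$ be $C$-compact. By Lemma~\ref{l:Ury} and \eqref{e:L}, there are continuous functions $f_k:G\to[0,1]$ equal to $0$ on $L_{k+1}$ and to $1$ outside $L_k$. The function $f=\sum_k2^{-k}f_k$ does not exceed $2^{-m}$ on $L_{m+1}$, so its infimum on $B$ is $0$. It is attained at some $y\in B$, and then $y\in\bigcap_kL_k$.
\end{proof}

\section{Preservation of boundedness by products and extensions}\label{s:pres}

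\subsection{Tychonoff products of bounded sets}
Comfort and Ross \cite{CR} proved that pseudocompactness is productive in the class of topological groups. Tkachenko \cite{Tka88} extended this to bounded subsets of topological groups, and Banakh and Ravsky \cite[Theorem 4.1]{BR} extended it to feebly compact paratopological groups. Open Problems 6.10.1 and 6.10.2 of \cite{AT} concern the common generalization. They ask whether $A\times B$ is bounded for bounded subsets $A$, $B$ of paratopological groups, and whether the set $B^2=BB$ is bounded.

S\'anchez and Tkachenko \cite{ST} gave positive answers for several classes, including totally $\w$-narrow groups and Hausdorff commutative groups with countable Hausdorff number. Bounded and $C$-compact sets in further classes, such as (weakly) $\w$-admissible groups, are studied in \cite{SS}, \cite{SanT}, \cite{XY}, \cite{MC}. Recently Borsich and Chocano \cite{BC} treated connected Alexandroff groups. As far as we know, the general case has remained open.

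We begin with a characterization. For pseudocompact topological groups, condition (4) below was established in \cite{AMPRT}.

\begin{theorem}\label{t:char}
For a subset $B$ of a paratopological group $G$ the following conditions are equivalent:
\begin{enumerate}
\item Every continuous function $G\to\IR$ is bounded on $B$.
\item $B$ is bounded in $G$.
\item For every sequence $(U_n)$ of open sets meeting $B$ and every free ultrafilter $p$ on $\w$ the set $\Lim_pU_n$ is nonempty.
\item For every sequence $(U_n)$ of open sets meeting $B$ there is an infinite set $M\subseteq\w$ such that $\Lim_{\F_M}U_n$ is nonempty.
\item $B\times C$ is bounded in $G\times Y$ for every bounded subset $C$ of any space $Y$.
\end{enumerate}
If $B$ is $C$-compact in $G$, then the sets of limits in \textup{(3)} and \textup{(4)} meet $B$.
\end{theorem}
\begin{proof}
Lemma~\ref{l:fb} gives $(1)\Ra(2)$. The implications $(2)\Ra(1)$, $(4)\Ra(2)$ and $(5)\Ra(2)$ are clear.

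\smallskip
$(2)\Ra(3),(4)$ Choose $x_n\in U_n\cap B$ and $V_n\in\tau_e$ with $x_nV_n\subseteq U_n$, and put $\V=\{V_n\}_{n\in\w}$. For any filter $\F$ on $\w$, each $(\V,\F)$-limit of $(x_n)$ belongs to $\Lim_\F U_n$. So Theorem~\ref{t:limit} applies. It also yields the last assertion, since $C$-compact sets satisfy (1).

\smallskip
$(3)\Ra(5)$ Let $U_n\times O_n$, $n\in\w$, be open rectangles meeting $B\times C$. As $C$ is bounded, there are a free ultrafilter $p$ and a point $z\in\Lim_pO_n$. For any $y\in\Lim_pU_n$ the pair $(y,z)$ is a cluster point of the rectangles.
\end{proof}

We can now prove the main result. The passage from ultrafilter limits to products is the standard one, see \cite{GS}.

\begin{theorem}\label{t:prod}
For each $\alpha\in\Lambda$ let $B_\alpha$ be a bounded subset of a paratopological group $G_\alpha$. Then $\prod_{\alpha\in\Lambda}B_\alpha$ is bounded in $\prod_{\alpha\in\Lambda}G_\alpha$.
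\end{theorem}
\begin{proof}
It suffices to find a cluster point for a sequence of basic open sets $U_n=\prod_\alpha U_{n,\alpha}$ meeting $\prod_\alpha B_\alpha$. Fix a free ultrafilter $p$ on $\w$. By Theorem~\ref{t:char}, for each $\alpha$ there is $y_\alpha\in\Lim_pU_{n,\alpha}$. A basic neighborhood of $y=(y_\alpha)$ restricts only finitely many coordinates, and $p$ is closed under finite intersections. Hence $y\in\Lim_pU_n$.
\end{proof}

Taking $B_\alpha=G_\alpha$ we recover \cite[Theorem 4.1]{BR}. The continuity of the multiplication gives the answer to the second problem of Arhangel'skii and Tkachenko.

\begin{corollary}
If $A$ and $B$ are bounded subsets of a paratopological group $G$, then $AB$ is bounded in $G$.\qed
\end{corollary}

For topological groups the next corollary is due to Hern\'andez, Sanchis and Tkachenko \cite{HST}.

\begin{corollary}\label{c:C}
A subset of a paratopological group is $C$-compact if and only if it is $r$-pseudocompact. Any product of $C$-compact subsets of paratopological groups is $C$-compact in the product of the groups.
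\end{corollary}
\begin{proof}
Let $B$ be $r$-pseudocompact and $f$ be a continuous real-valued function. The set $f(B)$ is bounded. If $t\in\ol{f(B)}$, then the sets $\{x:|f(x)-t|<2^{-n}\}$ have a cluster point $y\in B$, and $f(y)=t$. Thus $B$ is $C$-compact. The converse follows from the last assertion of Theorem~\ref{t:char}. That assertion also lets us choose $y_\alpha\in B_\alpha$ in the proof of Theorem~\ref{t:prod} when the sets $B_\alpha$ are $C$-compact. So their product is $r$-pseudocompact.
\end{proof}

\begin{remark}
All results of this subsection hold, with the same proofs, for topological monoids with open shifts. Neither of the two remaining assumptions can be omitted. Joint continuity cannot be replaced by separate continuity, because two pseudocompact quasitopological groups can have a non-pseudocompact product \cite{HT}. To see that open shifts are needed, take any feebly compact space whose square is not feebly compact, put $xy=x$, and adjoin an isolated identity.
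\end{remark}

\subsection{Continuous functions on products of bounded sets}
Glicksberg \cite{Gli} showed that the Stone--\v Cech compactification commutes with pseudocompact products. A version for bounded subsets of topological groups was obtained in \cite{HST}; for special classes of paratopological groups see \cite{SanT}. We prove it for all paratopological groups. The first step extends the uniform continuity theorems of \cite{CR} and \cite{Tka88}.

\begin{proposition}\label{p:uc}
Let $B$ be a bounded subset of a paratopological group $G$, let $f:G\to\IR$ be continuous, and let $\e>0$. There is $V\in\tau_e$ such that $|f(x)-f(x')|\le\e$ for all $x\in B$ and $x'\in B\cap xV$.
\end{proposition}
\begin{proof}
Suppose not. Starting with $V_0=G$, choose recursively $x_n\in B$ and $x'_n\in B\cap x_nV_n$ with $|f(x_n)-f(x_n')|>\e$, and then $V_{n+1}\in\tau_e$ such that $V_{n+1}V_{n+1}\subseteq V_n$ and $f$ has oscillation less than $\e/3$ on each of the sets $x_nV_{n+1}$ and $x'_nV_{n+1}$. Put $\V=\{V_k\}_{k\in\w}$ and fix a free ultrafilter $p$. By Theorem~\ref{t:limit}, $(x'_n)$ has a $(\V,p)$-limit $y$. Since $x'_nV_{k+1}\subseteq x_nV_k$ for $n>k$, we have $y\in\Lim_px_nV_k$ for all $k$. By Lemma~\ref{l:swap}, $y$ is a $(\V,p)$-limit of $(x_n)$ as well. So each neighborhood of $y$ meets both $x_nV_{n+1}$ and $x'_nV_{n+1}$ for some $n$, and $f$ has oscillation at least $\e/3$ on it. This contradicts the continuity of $f$.
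\end{proof}

For a subset $B$ of a space $X$, let $\U(B,X)$ be the weakest uniformity on $B$ in which the restrictions of all continuous functions $X\to\IR$ are uniformly continuous. It need not be separated. If $X$ is Tychonoff and $B$ is bounded, then $\U(B,X)$ is the uniformity induced from $\beta X$, and its completion is $\cl_{\beta X}B$.

\begin{lemma}\label{l:two}
Let $A$ be bounded in a paratopological group $G$ and $B$ be bounded in a space $Y$. Then $\U(A\times B,G\times Y)$ is the product of $\U(A,G)$ and $\U(B,Y)$.
\end{lemma}
\begin{proof}
We may assume that $A$ and $B$ are nonempty. We have to show that a continuous function $f:G\times Y\to\IR$ is uniformly continuous on $A\times B$ in the product uniformity. Fix $\e>0$ and put $d(a,a')=\sup_{b\in B}|f(a,b)-f(a',b)|$.

We claim that finitely many closed $d$-balls of radius $\e$ with centers in $A$ cover $A$. Otherwise there are $a_n\in A$ and $b_{n,m}\in B$ with $|f(a_n,b_{n,m})-f(a_m,b_{n,m})|>\e$ for all $n<m$. Choose $V_{n,m}\in\tau_e$ and neighborhoods $O_{n,m}$ of $b_{n,m}$ such that $f$ has oscillation less than $\e/3$ on each of the sets
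\begin{equation}\label{e:rect}
a_nV_{n,m}\times O_{n,m}\quad\text{and}\quad a_mV_{n,m}\times O_{n,m}.
\end{equation}
Put $\V=\{V_{n,m}:n<m\}$. By Theorem~\ref{t:limit}(2), $(a_n)$ has a $(\V,\F_M)$-limit $y$ for some $M=\{n_0<n_1<\cdots\}$. Let $z$ be a cluster point of the sequence $(O_{n_k,n_{k+1}})_{k\in\w}$. Each neighborhood of $(y,z)$ meets both sets \eqref{e:rect} for some $(n,m)=(n_k,n_{k+1})$. This contradicts the continuity of $f$ at $(y,z)$ and proves the claim.

Let $c_1,\dots,c_r\in A$ be the centers of the balls, and put $\rho(b,b')=\max_j|f(c_j,b)-f(c_j,b')|$. If $b,b'\in B$ and $\rho(b,b')\le\e$, then $|f(a,b)-f(a,b')|\le3\e$ for all $a\in A$. The functions $f(c_j,\cdot)$ are bounded on $B$, so there are $b_1,\dots,b_s\in B$ such that each $b\in B$ satisfies $\rho(b,b_l)\le\e$ for some $l$. Put $\sigma(a,a')=\max_l|f(a,b_l)-f(a',b_l)|$. If $a,a'\in A$ and $\sigma(a,a')\le\e$, then $d(a,a')\le7\e$. Thus $\sigma(a,a')\le\e$ and $\rho(b,b')\le\e$ together imply $|f(a,b)-f(a',b')|\le10\e$. These two inequalities define entourages of $\U(A,G)$ and $\U(B,Y)$.
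\end{proof}

\begin{theorem}\label{t:Glick}
For each $\alpha\in\Lambda$ let $B_\alpha$ be a bounded subset of a paratopological group $G_\alpha$. Put $B=\prod_\alpha B_\alpha$ and $G=\prod_\alpha G_\alpha$. Then $\U(B,G)$ is the product of the uniformities $\U(B_\alpha,G_\alpha)$. In particular, if all $G_\alpha$ are Tychonoff, then the identity map of $B$ extends to a homeomorphism
$$\cl_{\beta G}B\to\prod_{\alpha\in\Lambda}\cl_{\beta G_\alpha}B_\alpha.$$
\end{theorem}
\begin{proof}
For finite $\Lambda$, use Lemma~\ref{l:two}, Theorem~\ref{t:prod} and induction. In general, we may assume that $B$ contains a point $c$. Let $f:G\to\IR$ be continuous and $\e>0$. By Theorem~\ref{t:prod} and Proposition~\ref{p:uc}, there is a finite set $F\subseteq\Lambda$ such that $|f(x)-f(x')|\le\e$ whenever $x,x'\in B$ agree on $F$. Let $g(x)$ be the value of $f$ at the point that agrees with $x$ on $F$ and with $c$ outside $F$. Then $|f-g|\le\e$ on $B$, and by the finite case $g$ is uniformly continuous on $B$ in the product uniformity. As $\e$ is arbitrary, so is $f$. The last assertion follows by passing to completions.
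\end{proof}

\subsection{Bounded sets in extensions}
Pseudocompactness is preserved by extensions of topological groups \cite{CRob}, and bounded sets in such extensions were studied by Bruguera and Tkachenko \cite{BT}. By \cite[Theorem 4.8]{BR}, a paratopological group $G$ is feebly compact if it has a feebly compact normal subgroup $H$ with feebly compact quotient. The next theorem drops the normality of $H$, asks only that $H$ be bounded in $G$, and applies to all bounded subsets of $G/H$. The space $G/H$ of cosets $xH$ carries the quotient topology, so the quotient map is continuous and open.

\begin{theorem}\label{t:ext}
Let $H$ be a subgroup of a paratopological group $G$, let $\pi:G\to G/H$ be the quotient map, and let $B\subseteq G/H$ be nonempty. The set $\pi^{-1}(B)$ is bounded in $G$ if and only if $H$ is bounded in $G$ and $B$ is bounded in $G/H$.
\end{theorem}
\begin{proof}
The set $\pi^{-1}(B)$ contains a shift of $H$ and is mapped onto $B$, which gives the ``only if'' part.

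Conversely, let $(U_n)$ be a sequence of open sets meeting $\pi^{-1}(B)$. Choose $x_n\in U_n\cap\pi^{-1}(B)$ and $V_n\in\tau_e$ with $x_nV_nV_n\subseteq U_n$. The open sets $\pi(x_nV_n)$ meet $B$, so they have a cluster point $\pi(y)$. Therefore the sets
$$T(W,m)=\{(n,h)\in\w\times H: n\ge m,\ yWh\cap x_nV_n\ne\emptyset\},\qquad W\in\tau_e,\ m\in\w,$$
are nonempty. They form a filter base, which we extend to an ultrafilter $\F$ on $\w\times H$. By Theorem~\ref{t:limit}(1), the family $(n,h)\mapsto h$ of points of $H$ has a $(\{V_k\}_{k\in\w},\F)$-limit $z\in G$.

We show that $yz$ is a cluster point of $(U_n)$. Given a neighborhood $O$ of $yz$ and $m\in\w$, take $W\in\tau_e$ with $yWWz\subseteq O$. By the choice of $z$, there is $(n,h)\in T(W,m)$ such that $Wz$ meets $hV_k$ for all $k$, in particular for $k=n$. So there are $w,w'\in W$ and $v,v'\in V_n$ with $ywh=x_nv$ and $w'z=hv'$. Then $yww'z=ywhv'=x_nvv'\in O\cap U_n$, where $n\ge m$.
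\end{proof}

\begin{corollary}
Let $H$ be a bounded subgroup of a paratopological group $G$. Then $G$ is feebly compact if and only if $G/H$ is feebly compact.\qed
\end{corollary}

\section{Are $2$-pseudocompactness and countable pracompactness productive?}\label{s:ex}
Banakh and Ravsky \cite[Problem 4.2]{BR} asked whether these two strengthenings of feeble compactness are preserved by products of paratopological groups. For countable pracompactness, counterexamples among topological groups were found under CH \cite{GT} and under MA \cite{BRZ}. Tkachenko \cite[Problem 5.7]{Tka14} asked whether $2$-pseudocompactness is a \emph{three-space property}, that is, whether it passes from a closed normal subgroup and the quotient to the whole group; see \cite[Remark 4.9]{BR}. One ZFC example answers all these questions in the class of Hausdorff paratopological groups.

The construction uses cone topologies in the sense of \cite[Section 5]{BR}. As in the countably compact example of that paper, the cones are controlled by the sign of the leading coefficient. Defining characters first on a countable subgroup and extending them by ultrafilter limits is a familiar device in constructions of countably compact groups, see for instance \cite{HMRS}.

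We also need weak $P$-points. A free ultrafilter $q$ on $\w$ is a \emph{weak $P$-point} if it is not in the closure of any countable subset of $(\beta\w\setminus\w)\setminus\{q\}$. Kunen \cite{Kun} proved in ZFC that there are $2^\cc$ weak $P$-points. Consequently, every infinite subset of $\w$ belongs to $2^\cc$ of them.

\begin{example}\label{ex}
There exists a Hausdorff Abelian paratopological group $G$ which is $2$-pseudocompact and countably pracompact, while $G\times G$ is neither $2$-pseudocompact nor countably pracompact.
\end{example}
\begin{proof}
Let $G$ be the free Abelian group with basis $(b_\alpha)_{\alpha<\cc}$. For $C\subseteq\cc$ let $G_C$ be the subgroup generated by $\{b_\alpha:\alpha\in C\}$; an ordinal is the set of its predecessors. Split $\cc$ into two sets $P\supseteq\w$ and $Q$ of cardinality $\cc$. Assign to each $\alpha\in P$ a quadruple
$$(x_\alpha,\e_\alpha,k_\alpha,F_\alpha)\in G_\alpha\times\{-1,1\}\times\w\times[\cc]^{<\w},$$
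and to each $\alpha\in Q$ a countably infinite set $D_\alpha\subseteq P\cap\alpha$, so that
\begin{itemize}
\item every element of $G\times\{-1,1\}\times\w\times[\cc]^{<\w}$ is assigned to uncountably many $\alpha\in P$;
\item every countably infinite subset of $P$ is equal to some $D_\alpha$;
\item $k_\alpha=0$ for $\alpha<\w$.
\end{itemize}
This is possible because there are $\cc$ objects to assign, countable subsets of $\cc$ are not cofinal, and each of $P\setminus\w$ and $Q$ splits into $\cc$ sets of cardinality $\cc$. Unused ordinals receive $(0,1,0,\emptyset)$ or the set $\w$, respectively. For $\alpha\in P$ put $t_\alpha=\e_\alpha b_\alpha-x_\alpha$.

\smallskip
Consider the compact group $K=(\IZ/2\IZ)^\w$. For $u\in K$ let $\val u=\min\{n:u(n)\ne0\}$, with $\val0=\infty$, and put $K_n=\{u:\val u\ge n\}$. We define a homomorphism $\varphi:G\to K$ by recursion on the basis.

For $n<\w$ let $\varphi(b_n)$ be the $n$-th unit vector. For $\alpha\in P\setminus\w$ choose $\varphi(b_\alpha)\in\varphi(x_\alpha)+K_{k_\alpha}$ different from all $\varphi(b_\beta)$ with $\beta\in P\cap\alpha$. This is possible since the coset has $\cc$ elements. Thus $\varphi(t_\alpha)\in K_{k_\alpha}$ for all $\alpha\in P$.

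For $\alpha\in Q$ let $\varphi(b_\alpha)$ be an accumulation point of the infinite set $\{\varphi(b_\delta):\delta\in D_\alpha\}$. Choose an infinite set $E_\alpha\subseteq D_\alpha$ on which the function
$$\nu_\alpha(\delta)=\big\lfloor\tfrac12\val\varphi(b_\delta-b_\alpha)\big\rfloor$$
is finite and injective. The sequence $(\varphi(b_\delta))_{\delta\in E_\alpha}$ then converges to $\varphi(b_\alpha)$. Choose a weak $P$-point $q_\alpha\ni\nu_\alpha(E_\alpha)$ different from all $q_\beta$ with $\beta\in Q\cap\alpha$. Let $p_\alpha=\{A\subseteq E_\alpha:\nu_\alpha(A)\in q_\alpha\}$, which is a free ultrafilter on $E_\alpha$.

Call a set $C\subseteq\cc$ \emph{full} if it is countable, $\w\subseteq C$, $x_\alpha\in G_C$ for all $\alpha\in C\cap P$, and $E_\alpha\subseteq C$ for all $\alpha\in C\cap Q$. Every countable subset of $\cc$ is contained in a full set.

\begin{claim}\label{cl:disj}
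For every full set $C$ there are pairwise disjoint sets $A_\alpha\in p_\alpha$, $\alpha\in C\cap Q$, such that the sets $\nu_\alpha(A_\alpha)$ are also pairwise disjoint.
\end{claim}
\begin{proof}
The weak $P$-points $q_\alpha$, $\alpha\in C\cap Q$, form a countable discrete set. So there are pairwise disjoint sets $N_\alpha\in q_\alpha$. Put $A_\alpha=\nu_\alpha^{-1}(N_\alpha)$, and let $\alpha\ne\beta$. If $\varphi(b_\alpha)=\varphi(b_\beta)$, then $\nu_\alpha=\nu_\beta$ on $E_\alpha\cap E_\beta$, and hence $A_\alpha\cap A_\beta=\emptyset$. Otherwise $E_\alpha\cap E_\beta$ is finite, since the corresponding sequences in $K$ have different limits. As there are only countably many sets $A_\alpha$, we can make them disjoint by removing finitely many points from each.
\end{proof}

\begin{claim}\label{cl:char}
There are homomorphisms $\psi_\gamma:G\to\IR/\IZ$, $\gamma<\cc$, which separate the points of $G$ and satisfy:
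\begin{itemize}
\item[\textup{(a)}] $\psi_\gamma(b_\delta)$ converges to $\psi_\gamma(b_\alpha)$ along $p_\alpha$, for every $\alpha\in Q$;
\item[\textup{(b)}] $\psi_\gamma(t_\alpha)=0$ whenever $\alpha\in P$ and $\gamma\in F_\alpha$.
\end{itemize}
\end{claim}
\begin{proof}
For each nonzero $x\in G$ fix a full set $C_x$ with $x\in G_{C_x}$. Choose pairwise distinct ordinals $\gamma(x)<\cc$ such that $\gamma(x)$ is outside the countable set $\bigcup_{\alpha\in C_x\cap P}F_\alpha$. For all other $\gamma$ put $\psi_\gamma=0$.

Fix $x\ne0$ and write $C=C_x$, $\psi=\psi_{\gamma(x)}$. Take sets $A_\alpha$ as in Claim~\ref{cl:disj} and remove from them the finite support of $x$. Let $b_\beta$ occur in $x$ with a coefficient $n\ne0$. Put $\psi(b_\beta)=\frac1{2n}+\IZ$. If $\beta\in Q$, give the same value to all $b_\delta$ with $\delta\in A_\beta$. Put $\psi(b_\alpha)=0$ for the remaining $\alpha\in C$. Then $\psi(x)=\frac12+\IZ\neq0$. Condition (a) holds for $\alpha\in C\cap Q$, because $\psi(b_\delta)=\psi(b_\alpha)$ for all $\delta\in A_\alpha$. Condition (b) is vacuous for $\alpha\in C\cap P$.

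Outside $C$ we proceed by recursion on $\alpha$. For $\alpha\in P\setminus C$ put $\psi(b_\alpha)=\e_\alpha\psi(x_\alpha)$. For $\alpha\in Q\setminus C$ let $\psi(b_\alpha)$ be the $p_\alpha$-limit of $(\psi(b_\delta))_{\delta\in E_\alpha}$. This ensures (a) and (b).
\end{proof}

Now we define the topology. Let $\tau_0$ be the Hausdorff group topology on $G$ generated by $\varphi$ and all $\psi_\gamma$. A \emph{generator of level $\alpha$} is the element $t_\alpha$ if $\alpha\in P$, and any element $b_\delta-b_\alpha$ with $\delta\in E_\alpha$ if $\alpha\in Q$. For a countable set $C\subseteq\cc$ and a family $A=(A_\alpha)_{\alpha\in C\cap Q}$ with $A_\alpha\in p_\alpha$, let $S(C,A)$ be the submonoid of $G$ generated by
\begin{itemize}
\item all generators whose level is not in $C$, and
\item the generators $b_\delta-b_\alpha$ with $\alpha\in C\cap Q$ and $\delta\in A_\alpha$.
\end{itemize}
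For $C=\emptyset$ we obtain the monoid $S_0$ generated by all generators. The monoids $S(C,A)$ form a filter base. So the sets $S(C,A)\cap O$, where $0\in O\in\tau_0$, form a base at zero of a semigroup topology $\tau\supseteq\tau_0$. Namely, $\tau$ is the supremum of $\tau_0$ and the cone topologies with bases $\{x+S(C,A):x\in G\}$. From now on $G$ carries this Hausdorff topology.

\begin{claim}
The group $G$ is countably pracompact and $2$-pseudocompact.
\end{claim}
\begin{proof}
Put $D=\{b_\alpha:\alpha\in P\}$. We first check that both $D$ and $-D$ are dense. Let $x\in G$, $\e\in\{-1,1\}$, and let $S(C,A)\cap O$ be a basic neighborhood of zero. There are $k\in\w$ and a finite set $F\subseteq\cc$ such that $O\supseteq\varphi^{-1}(K_k)\cap\bigcap_{\gamma\in F}\ker\psi_\gamma$. Choose $\alpha\in P\setminus C$ to which $(x,\e,k,F)$ is assigned. Then $\e b_\alpha-x=t_\alpha\in S(C,A)\cap O$, as required.

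Every infinite subset of $D$ contains $\{b_\delta:\delta\in E_\alpha\}$ for some $\alpha\in Q$. By (a) and the choice of $E_\alpha$, the elements $b_\delta-b_\alpha$ converge to zero along $p_\alpha$ in $\tau_0$. Also, each monoid $S(C,A)$ contains them for all $\delta$ in a member of $p_\alpha$. So $b_\alpha$ is an accumulation point of the given subset, and $G$ is countably pracompact.

Let $U_0\supseteq U_1\supseteq\cdots$ be nonempty open sets. As $-D$ is dense, we can choose $d_n\in D\cap(-U_n)$. The sequence $(d_n)$ has a cluster point, which belongs to $\bigcap_n\ol{-U_n}$.
\end{proof}

\begin{claim}\label{cl:pair}
Every full set $C$ admits a neighborhood $S$ of zero with the following property. There are no $n\in\w$, $s_0,s_1\in S$ and $u_0,u_1\in S_0$ such that
$$s_i+u_i\in G_C\quad\text{and}\quad\val\varphi(s_i)=2n+i\qquad\text{for }i=0,1.$$
\end{claim}
\begin{proof}
Let $S=S(C,A)$, where $A$ is given by Claim~\ref{cl:disj}. Suppose that $s\in S$, $u\in S_0$ and $s+u\in G_C$. Write $s$ as a sum of generators from the definition of $S(C,A)$, and $u$ as a sum of generators.

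We show that all levels occurring in these sums belong to $C$. Otherwise let $\alpha$ be the largest one outside $C$. Generators with level in $C$ lie in $G_C$, because $C$ is full, and generators of level less than $\alpha$ lie in $G_\alpha$. So none of them involves $b_\alpha$. In all generators of level $\alpha$ the coefficient of $b_\alpha$ is the same, namely $\e_\alpha$ or $-1$. Hence $b_\alpha$ occurs in $s+u$, which contradicts $s+u\in G_C$.

It follows that $\varphi(s)$ lies in the subgroup of $K$ generated by the set
$$Z=\{\varphi(b_\delta-b_\alpha):\alpha\in C\cap Q,\ \delta\in A_\alpha\}.$$
By the choice of $A$, the function $\lfloor\frac12\val\rfloor$ is finite and injective on $Z$. So $\val$ is injective on $Z$, and the set $\val(Z)$ contains no pair $\{2n,2n+1\}$. A nonzero element of the subgroup generated by $Z$ is a sum of distinct elements of $Z$, and its value under $\val$ is the least of their values. Thus $\val\varphi(s)\in\val(Z)\cup\{\infty\}$, and the claim follows.
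\end{proof}

For $j\in\w$ the set $X_j=\{x\in b_j+S_0:\val\varphi(x)=j\}$ is a neighborhood of $b_j$. Put $R_n=X_{2n}\times X_{2n+1}$ and $U_m=\bigcup_{n\ge m}R_n$.

Suppose that $G\times G$ is $2$-pseudocompact, and take $(y_0,y_1)\in\bigcap_m\ol{-U_m}$. By the continuity of $\varphi$, we have $\varphi(y_i)\in K_{2m}$ for all $m$, so $\varphi(y_0)=\varphi(y_1)=0$. Choose a full set $C$ with $y_0,y_1\in G_C$, and let $S$ be given by Claim~\ref{cl:pair}. The neighborhood $(y_0+S)\times(y_1+S)$ meets some $-R_n$. So there are $s_i\in S$ and $u_i\in S_0$ such that
$$-(y_i+s_i)=b_{2n+i}+u_i\in X_{2n+i}\qquad\text{for }i=0,1.$$
Then $s_i+u_i=-y_i-b_{2n+i}\in G_C$ and $\val\varphi(s_i)=2n+i$, which contradicts Claim~\ref{cl:pair}.

Finally, suppose that $G\times G$ is countably pracompact. A dense set witnessing this contains points $(c_{2n},c_{2n+1})\in R_n$, $n\in\w$. They are pairwise distinct, so they have an accumulation point $(y_0,y_1)$, and again $\varphi(y_0)=\varphi(y_1)=0$. Choose a full set $C$ such that $G_C$ contains $y_0$, $y_1$ and all $c_j$, and let $S$ be given by Claim~\ref{cl:pair}. For some $n$ both elements $s_i=c_{2n+i}-y_i$ belong to $S$. Since $s_i\in G_C$ and $\val\varphi(s_i)=2n+i$, this contradicts Claim~\ref{cl:pair} with $u_0=u_1=0$.
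\end{proof}

The subgroup $G\times\{0\}$ is closed in $G\times G$, and both it and the quotient are topologically isomorphic to $G$. This gives the following.

\begin{corollary}
Neither $2$-pseudocompactness nor countable pracompactness is a three-space property in the class of Hausdorff Abelian paratopological groups.\qed
\end{corollary}

\begin{remark}
The group in Example~\ref{ex} cannot be made regular. Indeed, $2$-pseudocompact paratopological groups are feebly compact, and regular feebly compact ones are topological groups, hence $2$-pseudocompact \cite[Propositions 3.13 and 3.15]{BR}. So Theorems~\ref{t:prod} and \ref{t:ext} show that a regular paratopological group is $2$-pseudocompact if it is a product or an extension of $2$-pseudocompact groups. Our example does not decide whether countable pracompactness fails in ZFC to be productive for \emph{topological} groups.
\end{remark}

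\end{document}
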